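\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ext}{\textstyle\bigwedge^r}

\begin{document}

\title[Reducible representations and bi-orderings]{Deformations of reducible representations and bi-orderings of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct bi-orderings of knot groups by deforming the reducible representations attached to positive zeros of the Alexander polynomial. Among polynomials with symmetric irreducible factors, of any multiplicities, we determine exactly which ones force a fibred knot group to be bi-orderable. The sufficient condition also applies to two-bridge knots. In addition, a two-bridge knot of prime determinant has bi-orderable group if and only if its Alexander polynomial has a positive root.
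\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a nontrivial knot of genus $g$, with group $G$ and Alexander polynomial $\Delta$. The group is \emph{bi-orderable} if it has a total order invariant under left and right multiplication. Throughout, a complex number is \emph{positive} if it lies in $\RR_{>0}$ and \emph{non-positive} otherwise. Polynomials are factored over $\QQ$, and a factor is \emph{symmetric} if its set of roots is closed under inversion.

Suppose that $K$ is fibred. Perron and Rolfsen \cite{PR} proved that $G$ is bi-orderable if all roots of $\Delta$ are positive. Clay and Rolfsen \cite{CR} proved that it is not if no root is positive, and left the remaining cases open \cite[\S7]{CR}.

\begin{question}\label{q}
Which Alexander polynomials force $G$ to be bi-orderable?
\end{question}

The sufficient condition was extended to knots with residually torsion-free nilpotent commutator subgroup in \cite{LRR,CGW}, and by Johnson \cite{Jo} these include all two-bridge knots. Some negative roots are allowed in \cite{LRR}, but all these results need every root to be real. The obstruction was extended to two-bridge knots in \cite{CDN} and to all knots with $\deg\Delta=2g$ in \cite{Ito}.

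Our answer involves two conditions.
\begin{itemize}
\item[(A)] Every irreducible factor of $\Delta$ has a positive root.
\item[(B)] No quotient of two distinct roots of $\Delta$ is a root of unity.
\end{itemize}
Non-symmetric factors call for a third one. Choose a positive root of each irreducible factor, and let $P\subset\RR_{>0}$ be the group generated by the chosen roots.
\begin{itemize}
\item[(C)] For some such choice, no root of $\Delta$ lies in a coset $\mu^kP$, where $k\geq2$ and $\mu$ is a non-positive root of a non-symmetric irreducible factor.
\end{itemize}

\begin{thm}\label{thm:main}
Suppose that $\deg\Delta=2g$ and that $[G,G]$ is residually torsion-free nilpotent, as is the case for fibred knots and for two-bridge knots. If $\Delta$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}, then $G$ is bi-orderable.
\end{thm}

Multiplicities are unrestricted, and so are multiplicative relations among the roots of the symmetric factors, apart from (B). The first two conditions cannot be weakened:

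\begin{thm}\label{thm:force}
Let $\Delta$ be the Alexander polynomial of a fibred knot. Assume either that each irreducible factor is symmetric or has only positive roots, or that $\deg\Delta\leq6$. Then all fibred knots with polynomial $\Delta$ have bi-orderable group if and only if {\rm(A)} and {\rm(B)} hold. The ``only if'' part is true without the assumption.
\end{thm}

Thus, for fibred knots, Question~\ref{q} remains open only for polynomials that satisfy (A) and (B) but not (C). We have not been able to remove (C).

For some knots a single positive root is enough, however $\Delta$ factors.

\begin{thm}\label{thm:prime}
The group of a two-bridge knot of prime determinant is bi-orderable if and only if $\Delta$ has a positive root.
\end{thm}

In particular the groups of $6_2$, $7_6$, $8_2$, $8_4$, $8_6$, $8_9$ and $8_{14}$ are bi-orderable. The knot $6_2$ is the first undecided case in \cite{CDN}. The preprint \cite{AM} asserts that the groups of $6_2$ and $7_6$ are not bi-orderable. This is incompatible with each of Theorems~\ref{thm:main} and~\ref{thm:prime}, whose proofs are independent.

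The method comes from Heusener and Porti \cite{HP} (see also \cite{HPS}). At a simple zero $\alpha$ of $\Delta$ they deform a diagonal representation in the direction of the cocycles belonging to $\alpha^{\pm1}$. When $\alpha$ is positive, the leading terms of such a deformation order its image. For Theorem~\ref{thm:prime} the deformation is faithful by hyperbolic geometry. For Theorem~\ref{thm:main} we deform at all positive zeros at once, with free non-commuting parameters, and reduce faithfulness to a statement about twisted first homology. The main difficulty, when $\Delta$ is reducible, is that a submodule of this homology may degenerate along the subtori of characters defined by the factors. We treat these subtori one at a time, in order of decreasing height. The final step, ordering a Magnus expansion by means of positive eigenvalues, is the one used in \cite{PR,LRR}. A related use of twisted homology over power series, for braids, is due to Johnson and Le \cite{JL}.

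Section~\ref{sec:two} deals with $2\times2$ matrices and proves Theorem~\ref{thm:prime}. Section~\ref{sec:pos} constructs the general deformation and states the key proposition, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:tri}. The proof of the proposition occupies Sections~\ref{sec:lim}--\ref{sec:sym}, and that of Theorem~\ref{thm:force} is in Section~\ref{sec:nec}.

\section{Deformations of diagonal representations}\label{sec:two}

We shall twice use the following observation. If an automorphism of a finite dimensional complex vector space has only positive eigenvalues, then it preserves a total order of the additive group. Indeed, it is triangular with positive diagonal in some real basis, and a lexicographic order will do.

Let $\phi\colon G\to\ZZ$ be the abelianization, $F=\ker\phi$, and $m$ a meridian with $\phi(m)=1$. To bi-order $G$ it suffices to find a bi-order of $F$ invariant under conjugation by $m$. For $\alpha\in\CC^*$ put $\rho_\alpha(\gamma)=\operatorname{diag}(\alpha^{\phi(\gamma)},1)$.

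\begin{lemma}\label{lem:order}
Let $\alpha>0$. If a faithful representation $\rho\colon G\to\GL_2(\CC[[s]])$ reduces to $\rho_\alpha$ at $s=0$, then $G$ is bi-orderable.
\end{lemma}

\begin{proof}
Conjugation by $\rho_\alpha(m)$ on $M_2(\CC)$ has eigenvalues $1,\alpha^{\pm1}$, so it preserves an order. For $1\neq\gamma\in F$ write $\rho(\gamma)=I+s^kX+\cdots$ with $k\geq1$ and $X\neq0$, and declare $\gamma>1$ if $X>0$. Inversion changes the sign of $X$. The leading term of a product of two elements $>1$ is that of one factor, or the sum of both. Conjugation by $\gamma'\in G$ conjugates $X$ by $\rho_\alpha(\gamma')$. Hence this is the required order.
\end{proof}

\subsection*{Riley polynomials}
The group of a two-bridge knot of determinant $p$ is generated by two meridians $a,b$. By Riley \cite{Ri}, there is a polynomial $\Phi\in\ZZ[t^{\pm1}][u]$, of degree $(p-1)/2$ in $u$ and with unit leading coefficient, such that
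\begin{equation}\label{eq:riley}
a\mapsto\begin{pmatrix}t&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}t&0\\-tu&1\end{pmatrix}
\end{equation}
defines a representation exactly when $\Phi(t,u)=0$. If $\Delta(\alpha)=0$, then $\Phi(\alpha,0)=0$: this point is the reducible metabelian representation of Burde and de~Rham \cite{Bu67,dR}.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Necessity is \cite[Theorem~3.3]{CDN}. Suppose that $\Delta(\alpha)=0$ with $\alpha>0$. Then $K$ is not a torus knot, so it is hyperbolic.

We first check that $\Phi$ is irreducible over $\QQ$ (compare the appendix of \cite{LT}). The quotient of $G$ by $a^2=b^2=1$ is dihedral of order $2p$. For $t=-1$ the matrices \eqref{eq:riley} are involutions, and their product has determinant $1$ and trace $2+u$. So the roots of $\Phi(-1,u)$ are $2\cos(2\pi k/p)-2$ for $1\leq k\leq(p-1)/2$. They are Galois conjugate because $p$ is prime. Thus $\Phi(-1,u)$ is irreducible, and so is $\Phi$, its leading coefficient being a unit.

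Hence $B=\QQ[t^{\pm1},u]/(\Phi)$ is a domain of dimension one. The representation $G\to\GL_2(B)$ given by \eqref{eq:riley} is faithful, because at some point with $t=1$ it specializes to a lift of the hyperbolic holonomy. Choose a non-constant formal branch $(t(s),u(s))$ of $\Phi=0$ through $(\alpha,0)$. Replacing $s$ by $s^2$, we may assume that $s^2$ divides $u(s)$. The resulting map $B\to\CC[[s]]$ is injective, since otherwise its image would consist of algebraic numbers. Conjugating by $\operatorname{diag}(s,1)$ gives the faithful representation
\[
a\mapsto\begin{pmatrix}t(s)&s\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}t(s)&0\\-t(s)u(s)/s&1\end{pmatrix},
\]
which reduces to $\rho_\alpha$. Lemma~\ref{lem:order} applies.
\end{proof}

\begin{example}
The two-bridge knots $6_2$, $7_6$, $8_2$, $8_4$, $8_6$ and $8_{14}$ have determinants $11$, $19$, $17$, $19$, $23$ and $31$. In each case the leading coefficient of $\Delta$ and $\Delta(1)$ have opposite signs, so there is a root $\alpha>1$ and the group is bi-orderable. The last three knots are not fibred.
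\end{example}

\section{Deforming at all positive zeros}\label{sec:pos}

From here to the end of Section~\ref{sec:sym} we assume the hypotheses of Theorem~\ref{thm:main}.

Put $n=2g$. Let $x_1,\dots,x_n$ freely generate the group of a minimal genus Seifert surface $\Sigma$, so that $l=\prod_i[x_{2i-1},x_{2i}]$ is a longitude commuting with $m$. As $\deg\Delta=2g$, the Seifert matrix is invertible over $\QQ$. So in the infinite cyclic cover, a lift of $\Sigma$ includes by a rational homology equivalence into any finite union of consecutive copies of its complement around it. Such a union is built on $\Sigma$ with equally many $1$-handles and $2$-handles. Consequently $F$ is an increasing union of groups
\begin{equation}\label{eq:pres}
\langle x_1,\dots,x_n,y_1,\dots,y_q\mid r_1,\dots,r_q\rangle
\end{equation}
in which the matrix of exponent sums of the $y_j$ in the $r_i$ is invertible over $\QQ$.

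Let $H$ be $H_1(F;\ZZ)$ modulo torsion, $H_\CC=H\otimes\CC$, and $V=\operatorname{Hom}(H,\CC)$. Conjugation by $m$ induces an automorphism $A$ of $H_\CC$, whose characteristic polynomial is a scalar multiple of $\Delta$. Its semisimple part $A_s$ is rational and acts on $V$ by transposition. Write
\[
V=W_1\oplus\dots\oplus W_N,
\]
where the \emph{blocks} $W_j$ are minimal rational $A_s$-invariant subspaces. The eigenvalues on a block are the roots of one irreducible factor of $\Delta$. Choose an eigenbasis of each block, and let $z_1,\dots,z_n\in H_\CC$ be the dual basis, with $A_sz_i=\lambda_iz_i$. Let $V_+\subset V$ be the sum of the eigenspaces with positive eigenvalue.

\subsection*{The completed group algebra}
Let $\cA=\varprojlim\CC F/I^k$, where $I$ is the augmentation ideal. If we put $x_i=1+T_i$ in the algebra of non-commutative power series in $T_1,\dots,T_n$, the relations \eqref{eq:pres} can be solved uniquely for the $y_j$, degree by degree. This identifies $\cA$ with that algebra. The map $F\to\cA$ is injective, because $F$ is residually torsion-free nilpotent \cite[Ch.~IV]{Pa}. The largest commutative quotient of $\cA$ is the ring $\cO=\CC[[z_1,\dots,z_n]]$ of formal functions on $V$. The image $\bar\gamma\in\cO$ of $\gamma\in F$ is the exponential of its class in $H$.

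Conjugation by $m$ acts on each finite dimensional algebra $\CC F/I^k$. The semisimple parts of these actions define an automorphism $\tau$ of $\cA$, which commutes with $m$ and acts on $\cO$ through $A_s$. Lift $z_i$ to $X_i\in\cA$ with $\tau X_i=\lambda_iX_i$. Then $\cA=\CC\langle\langle X_1,\dots,X_n\rangle\rangle$.

The closed ideal generated by the $X_i$ with $\lambda_i$ non-positive is also generated by all eigenvectors of $\tau$ with non-positive eigenvalue. It is therefore $m$-invariant. Dividing by it, we obtain an $m$-equivariant multiplicative map
\[
\Theta\colon F\to\cA_+=\CC\langle\langle X_i:\lambda_i>0\rangle\rangle .
\]
Any deformation of $\rho_\alpha$ with $\alpha>0$, restricted to $F$, factors through $\Theta$. The next lemma is the counterpart of Lemma~\ref{lem:order}.

\begin{lemma}\label{lem:theta}
If $\Theta$ is injective, then $G$ is bi-orderable.
\end{lemma}

\begin{proof}
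On each graded piece of $\cA_+$ for the filtration by degree, $m$ acts with positive eigenvalues and so preserves an order. Conjugation by $F$ acts trivially there. Declare $\gamma>1$ if the leading term of $\Theta(\gamma)-1$ is greater than zero, and argue as in Lemma~\ref{lem:order}.
\end{proof}

\subsection*{Twisted homology}
Let $\hat I\subset\cA$ be the augmentation ideal and $\cC=\cO\otimes_\cA\hat I$. This is a free $\cO$-module on the elements $e_i=1\otimes X_i$. We write $\cC=\cO\otimes E$, where $E$ is the complex span of the $e_i$. Then $E=E_+\oplus E_-$, according to whether $\lambda_i$ is positive or not. Both $m$ and $\tau$ act semilinearly on $\cC$, and $\tau e_i=\lambda_ie_i$. Define the $\cO$-linear map $\partial$ and the cocycle $\delta$ by
\[
\partial\colon\cC\to\cO,\quad\partial e_i=z_i,\qquad\qquad
\delta\colon F\to\cC,\quad\delta\gamma=1\otimes(\gamma-1).
\]
Thus $\delta(\gamma\gamma')=\delta\gamma+\bar\gamma\,\delta\gamma'$ and $\partial\delta\gamma=\bar\gamma-1$. The elements $\delta x_i$ form a second basis of $\cC$.

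Let $R\subset\cO$ be the localization of $\CC[H]$ at its augmentation ideal. The Fox Jacobian of the relations \eqref{eq:pres} with respect to the $y_j$ is invertible over $R$. Hence $\cC_R=\bigoplus_iR\,\delta x_i$ is the $R$-span of $\delta(F)$, and in particular is $m$-invariant. Put
\[
M=\cC_R\cap\ker\partial .
\]
Let $\cO_+$ be the ring of formal functions on $V_+$. The projection $\cA\to\cA_+$ induces an $m$-equivariant map $\cC\to\cC_+=\cO_+\otimes E_+$, which sends $z_i$ and $e_i$ to zero when $\lambda_i$ is non-positive. We shall prove the following in Section~\ref{sec:sym}.

\begin{prop}\label{prop:key}
The map $M\to\cC_+$ is injective.
\end{prop}

Condition (A) enters through the next lemma. Call a complex subspace of a rational subspace $U\subset V$ \emph{dense} if it lies in no smaller rational subspace.

\begin{lemma}\label{lem:dense}
An element of $\CC[H]$ that vanishes on a dense subspace $U'\subset U$ vanishes on $U$. If $U$ is a direct sum of minimal rational $A_s$-invariant subspaces, then any subspace of $U$ containing an eigenline of each summand is dense. In particular $U\cap V_+$ is dense in $U$.
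\end{lemma}

\begin{proof}
Two elements of $H$ that agree on $U'$ agree on $U$, and exponentials of distinct linear forms are linearly independent. This gives the first statement. The smallest rational subspace containing an eigenline is $A_s$-invariant, which gives the second. The third follows from (A).
\end{proof}

\section{Triangular representations}\label{sec:tri}

Let $R_k$ be the localization of $\CC[H^k]$ at its augmentation ideal, with tautological characters $\psi_1,\dots,\psi_k\colon F\to R_k^*$. Put $\chi_j=\psi_{j+1}\cdots\psi_k$ for $0\leq j\leq k$. We consider upper triangular representations $\rho$ of $F$, over commutative $R_k$-algebras, with diagonal $(\chi_0,\dots,\chi_k)$. For such a $\rho$, the function $u_j=\rho_{j-1,j}/\chi_j$ is a cocycle twisted by $\psi_j$.

The entries of the $\rho(x_i)$ above the diagonal may be prescribed freely, and they determine $\rho$. To see this, solve \eqref{eq:pres} for the $(p,q)$ entries of the $\rho(y_j)$ by induction on $q-p$. Each system is linear. Up to units its matrix is the Fox Jacobian evaluated at $\chi_p/\chi_q$, which is invertible over $R_k$. So there is a universal such representation $\rho_k$ over a polynomial ring $R_k[Y^i_{pq}]$, where $Y^i_{pq}$ is the $(p,q)$ entry of $\rho_k(x_i)$.

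\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:theta} we must show that $\Theta(\gamma)\neq1$ for $1\neq\gamma\in F$. If $\gamma$ is nontrivial in $H$, then $\bar\gamma\neq1$ in $\cO_+$ by Lemma~\ref{lem:dense}. So assume that it is trivial in $H$.

Since $F$ embeds in $\cA$, the element $\gamma$ acts nontrivially in one of the unipotent representations $\CC F/I^j$. Hence $\rho_k(\gamma)\neq I$ for some $k$, which we take minimal. The upper left and lower right $k\times k$ corners of $\rho_k$ are specializations of $\rho_{k-1}$, up to a character. Therefore $\rho_k(\gamma)-I$ has a single nonzero entry $c$, in position $(0,k)$.

Conjugation by constant diagonal matrices shows that $c$ is a combination of monomials $Y^{i_1}_{0p_1}Y^{i_2}_{p_1p_2}\cdots$ indexed by increasing paths from $0$ to $k$. Fix $0<p<k$ and set all variables with a lower index $p$ equal to zero. Then $\rho_k$ becomes the sum of a character and a specialization of $\rho_{k-1}$, so it kills $\gamma$. Thus only paths through every index occur. For every triangular $\rho$ as above, the corner entry of $\rho(\gamma)$ is therefore
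\begin{equation}\label{eq:corner}
\sum c_{i_1\dots i_k}\,u_1(x_{i_1})\cdots u_k(x_{i_k}),
\end{equation}
with fixed coefficients $c_{i_1\dots i_k}\in R_k$, not all zero.

Conjugation by the elementary matrix with entry $1$ in position $(j-1,j)$ fixes $\rho_k(\gamma)$. It adds $\pm(\psi_j-1)$ to $u_j$ and does not change the other $u_i$. So the tensor $\sum c_{i_1\dots i_k}\,\delta x_{i_1}\otimes\dots\otimes\delta x_{i_k}$ is killed by $\partial$ in each factor. After clearing denominators it is a nonzero element of $M^{\otimes k}$, the tensor product being over $\CC$. By Proposition~\ref{prop:key} its image in $\cC_+^{\otimes k}$ has a nonzero coefficient, say at $e_{a_1}\otimes\dots\otimes e_{a_k}$.

Now work over the ring of formal functions on $V_+^k$. Let $u_j$ be the $e_{a_j}$-coordinate of $\delta$, as a function on the $j$th factor. Then \eqref{eq:corner} is nonzero. It remains to find a triangular $\rho$ with these cocycles that factors through $\Theta$.

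The representation $\left(\begin{smallmatrix}\psi_j&u_j\\0&1\end{smallmatrix}\right)$ factors through $\cA_+$. So does its product with $\chi_j$. Indeed, the homomorphism $\cA\to\cO_+\hat\otimes\cA_+$ given by $\gamma'\mapsto\bar\gamma'\otimes\Theta(\gamma')$ commutes with $m$, which has only positive eigenvalues on the target, so it kills every $X_i$ with $\lambda_i$ non-positive. We thus have $k$ triangular $2\times2$ representations of $\cA_+$, with diagonals $(\chi_{j-1},\chi_j)$. Send each free generator $X_i$ of $\cA_+$ to the bidiagonal matrix whose consecutive $2\times2$ diagonal submatrices are its images under these representations. Composing with $\Theta$ gives the required $\rho$.
\end{proof}

\section{Limits along eigenlines}\label{sec:lim}

We begin the proof of Proposition~\ref{prop:key}. Suppose that the kernel of $M\to\cC_+$ has rank $r\geq1$ over $R$. The exterior product of $r$ independent elements of the kernel spans an $m$-invariant line over the fraction field of $\cO$. Since $\cO$ is factorial, this line meets $\ext\cC=\cO\otimes\ext E$ in a free module of rank one. That module is closed and $m$-invariant. It is also $\tau$-invariant, because modulo any power of the maximal ideal $\tau$ is a polynomial in $m$. We can therefore choose a generator $\xi$ which is an eigenvector of $\tau$.

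Let $U$ be a rational subspace of $V$ and $\cO_U$ its ring of formal functions. An element of $\cO_U\otimes\ext E$ is \emph{algebraic} if its coordinates in the basis $\delta x_{i_1}\wedge\dots\wedge\delta x_{i_r}$ are restrictions of elements of $\CC[H]$.

\begin{definition}
Let $U$ be a sum of blocks. A nonzero $\eta\in\cO_U\otimes\ext E$ is \emph{admissible} if:
\begin{itemize}
\item[(i)] it is an eigenvector of $\tau$, and is decomposable over the fraction field;
\item[(ii)] its contraction with $\partial$ vanishes;
\item[(iii)] its restriction to $U\cap V_+$ takes values in $\ext E_-$;
\item[(iv)] $f\eta$ is algebraic for some nonzero $f\in\cO_U$.
\end{itemize}
\end{definition}

By construction $\xi$ is admissible on $V$.

\begin{lemma}\label{lem:spec}
Let $\eta$ be admissible on $U\oplus W$, where $W$ is a block. Let $L\subset W$ be an eigenline with positive eigenvalue and coordinate $s$. Then $\eta$ is nonzero on $U\oplus L$, and its lowest nonzero coefficient in $s$ is admissible on $U$.
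\end{lemma}

\begin{proof}
The first assertion follows from (iv) and Lemma~\ref{lem:dense}. Conditions (i)--(iii) pass to restrictions and to lowest coefficients. The lowest coefficient of $f\eta$ is the product of those of $f$ and $\eta$. It is algebraic, because the Taylor coefficients in $s$ of an element of $\CC[H]$ are again restrictions of elements of $\CC[H]$.
\end{proof}

Choose in each block $W_j$ an eigenline $L_j$ with eigenvalue in $P$, and a coordinate $s_j$ on it. Applying Lemma~\ref{lem:spec} to $W_N,W_{N-1},\dots,W_1$ in turn, we obtain admissible elements
\[
\xi_N=\xi,\ \xi_{N-1},\ \dots,\ \xi_0,
\]
where $\xi_j$ lives on $W_1\oplus\dots\oplus W_j$ and depends only on $L_{j+1},\dots,L_N$. The decomposable vector $\xi_0\in\ext E$ defines an $r$-dimensional subspace of $E$, which we call a \emph{limit space}. Limit spaces are $\tau$-invariant and contained in $E_-$.

By Lemma~\ref{lem:dense}, $\xi_j$ is nonzero on $L_1\oplus\dots\oplus L_j$. Hence $\xi_0$ is also the lowest coefficient of the restriction of $\xi$ to $S=L_1\oplus\dots\oplus L_N$. Here and below, monomials in the $s_j$ are ordered lexicographically, the exponent of $s_N$ being compared first.

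\section{The longitude and non-symmetric factors}\label{sec:long}

The element $\delta l\in\cC_R$ is fixed by $m$, hence by $\tau$. Since $l=\prod[x_{2i-1},x_{2i}]$, it vanishes at the origin and its linear part is a nondegenerate alternating form. So this linear part is an isomorphism $\omega\colon V\to E$. It takes the $\mu^{-1}$-eigenspace onto the $\mu$-eigenspace, for every root $\mu$.

\begin{lemma}\label{lem:long}
No root of a non-symmetric irreducible factor of $\Delta$ is an eigenvalue of $\tau$ on a limit space.
\end{lemma}

\begin{proof}
Suppose that a limit space $E_0$ contains an eigenvector $e$ with such an eigenvalue $\mu$. Then $\mu$ is non-positive. Put $v=\omega^{-1}(e)$ and let $z$ be the coordinate on $\CC v$, so that $\tau z=\mu^{-1}z$. On this line the coefficient of $z^k$ in $\delta l$ lies in the $\mu^k$-eigenspace of $E$. Thus (C) gives
\begin{equation}\label{eq:long}
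\delta l=ze\quad\text{on }\CC v .
\end{equation}

Let $U$ be the smallest rational subspace containing $v$; it is $A_s$-invariant. Let $\xi'$ be a nonzero algebraic multiple of $\xi$. Pull it back by the addition map $U\times S\to V$, and let $\zeta$ be its lowest nonzero coefficient in the $s_j$. As in Lemma~\ref{lem:spec}, $\zeta$ is algebraic on $U$. By Lemma~\ref{lem:dense} it is nonzero on $\CC v$ and on $U\cap V_+$.

We claim that $e\wedge\zeta=0$ on $\CC v$. Let $e'_j$ be an eigenbasis of an invariant complement of $E_0$, with eigenvalues $\lambda'_j$. On $\CC v\times S$, the subspace defined by $\xi$ over the fraction field is a graph over $E_0$. It contains a unique vector
\[
w=e+\sum_jc_je'_j .
\]
The $c_j$ are quotients of Pl\"ucker coordinates of $\xi$, with a denominator that is nonzero at $z=0$. So they are power series in $z$ over the fraction field of $\CC[[s_1,\dots,s_N]]$, and $\tau c_j=(\mu/\lambda'_j)c_j$. All eigenvalues of $\tau$ on that field lie in $P$, as one sees from lowest terms. If $z^q$ occurs in $c_j$, it follows that $\lambda'_j\in\mu^{q+1}P$, and then $q=0$ by (C).

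So $w$ does not depend on $z$. Its lowest term in the $s_j$ can be computed at $z=0$, where it is $e$ by the definition of $E_0$. Taking lowest terms in $w\wedge\xi'=0$ proves the claim.

By \eqref{eq:long}, $\delta l\wedge\zeta$ vanishes on $\CC v$. In the basis given by the $\delta x_i$ its coordinates come from $R$, so by Lemma~\ref{lem:dense} it vanishes on $U$. Now restrict to $U\cap V_+$. There $\zeta$ is nonzero and takes values in $\ext E_-$, because $S\subset V_+$. There $\delta l$ is nonzero too, and it takes values in $E_+$ because it is fixed by $\tau$. Hence $\delta l\wedge\zeta\neq0$, a contradiction.
\end{proof}

\section{Symmetric factors}\label{sec:sym}

A block of a symmetric factor contains eigenlines for both $\alpha$ and $\alpha^{-1}$, where $\alpha$ is a positive root. The plane they span corresponds to the plane of the cocycles $d_\pm$ in \cite{HP}. We first analyse what can happen on such a plane.

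\begin{lemma}\label{lem:plane}
Let $\tau$ act on $\CC[[x,y]]$ by $\tau x=\alpha x$ and $\tau y=\alpha^{-1}y$, where $\alpha>0$ and $\alpha\neq1$. Let $\eta\in\CC[[x,y]]\otimes\ext E$ be a decomposable eigenvector which is nonzero on both axes. Let $E_x,E_y\subset E$ be the subspaces defined by the lowest coefficients of $\eta(x,0)$ and $\eta(0,y)$. If $\eta(0,0)=0$, then there are an eigenvalue $\mu$ on $E_x$ and an integer $k\geq2$ such that $\mu\alpha^k$ is an eigenvalue on $E_y$.
\end{lemma}

\begin{proof}
After changing the eigenbasis we may assume that $E_x$ is spanned by $e_1,\dots,e_r$. Then
\[
\eta=f\,w_1\wedge\dots\wedge w_r,\qquad w_i=e_i+\sum_{j>r}c_{ij}e_j .
\]
Here $f$ is a Pl\"ucker coordinate with $f(x,0)\neq0$, each $c_{ij}$ is up to sign a Pl\"ucker coordinate divided by $f$, and $c_{ij}(x,0)\in x\CC[[x]]$. Every eigenvector in $\CC[[x,y]]$ is a monomial times a unit of $\CC[[xy]]$. So a nonzero $c_{ij}$ is $x^{-p_{ij}}y^{q_{ij}}$ times such a unit, where $q_{ij}\geq0$, and $p_{ij}<0$ if $q_{ij}=0$. Comparing eigenvalues gives
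\begin{equation}\label{eq:weights}
\lambda_j=\lambda_i\,\alpha^{p_{ij}+q_{ij}} .
\end{equation}

Suppose that all $p_{ij}\leq0$. Then the $w_i$ are power series with $w_i(0,0)=e_i$. Since $\eta$ is nonzero on both axes, so is the eigenvector $f$, which is therefore a unit. This contradicts $\eta(0,0)=0$.

So $p=\max_jp_{ij}\geq1$ for some $i$. The power series $x^pw_i$ is nonzero on $x=0$, and there it involves only those $e_j$ with $p_{ij}=p$. For these $j$ we have $q_{ij}\geq1$. Its lowest coefficient in $y$ lies in $E_y$, because $w_i\wedge\eta=0$. By \eqref{eq:weights} this coefficient has eigenvalue $\lambda_i\alpha^{k}$ with $k\geq2$.
\end{proof}

\subsection*{Heights}
For a nonzero element $\lambda$ of the splitting field of $\Delta$ put $\Log\lambda=(\log|\lambda|_v)_v$. Here $v$ runs over all places, and $|\cdot|_v$ extends a standard absolute value of $\QQ$. By Kronecker's theorem the kernel of the homomorphism $\Log$ consists of the roots of unity. We call the Euclidean norm $\|\Log\lambda\|$ the \emph{height} of $\lambda$. The Galois group permutes the places, so all eigenvalues on a block have the same height.

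So far the numbering of the blocks was arbitrary. We now let $W_1,\dots,W_d$ be the blocks of the symmetric factors, listed by non-increasing height.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We prove by induction on $j=0,\dots,d$ that, for every choice of the lines $L_i$,
\begin{equation}\label{eq:claim}
\xi_j(0)\neq0 .
\end{equation}
For $j=0$ this is clear.

We first record a consequence of \eqref{eq:claim}. It implies $\xi_j(0)=\xi_0$. The linear part of condition (ii) for $\xi_j$ then says that the $e_i$-coordinate vanishes on the limit space whenever $z_i$ is a coordinate of $W_1\oplus\dots\oplus W_j$. Together with Lemma~\ref{lem:long}, this gives:
\begin{itemize}
\item[$(*)_j$] every limit space lies in the span of the $e_i$ that belong to $W_{j+1},\dots,W_d$.
\end{itemize}

Let $1\leq j\leq d$ and assume \eqref{eq:claim} for $j-1$. Fix $L_{j+1},\dots,L_N$. Let $\alpha\in P$ be an eigenvalue on $W_j$. Then $\alpha\neq1$, since $\Delta(1)\neq0$, and $\alpha^{-1}\in P$ is an eigenvalue on $W_j$ as well. Let $\eta$ be the restriction of $\xi_j$ to the plane spanned by the two corresponding eigenlines of $W_j$.

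Either line may be chosen as $L_j$, and for both choices $\xi_{j-1}(0)\neq0$. Hence $\eta$ is nonzero on each axis, and its lowest coefficient there is the corresponding $\xi_{j-1}(0)$. So the spaces $E_x$ and $E_y$ of Lemma~\ref{lem:plane} are limit spaces. Their eigenvalues are non-positive and, by $(*)_{j-1}$, have height at most $\|\Log\alpha\|$.

If $\xi_j(0)=0$, Lemma~\ref{lem:plane} provides two such eigenvalues $\mu$ and $\mu\alpha^k$ with $k\geq2$. Then
\[
k\|\Log\alpha\|\leq\|\Log(\mu\alpha^k)\|+\|\Log\mu\|\leq2\|\Log\alpha\| .
\]
As $\Log\alpha\neq0$, equality holds throughout, and so $\Log\mu=-\Log\alpha$. Thus $\mu/\alpha^{-1}$ is a root of unity. By (B) we get $\mu=\alpha^{-1}$, which is positive. This contradiction proves \eqref{eq:claim}.

Finally, $(*)_d$ says that every limit space is zero, although its dimension is $r\geq1$. Hence the kernel of $M\to\cC_+$ has rank zero. Being a submodule of a free module, it vanishes.
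\end{proof}

\section{Polynomials that do not force bi-orderability}\label{sec:nec}

We need two further published results. By Burde \cite{Bu66}, every monic symmetric $D\in\ZZ[t]$ with $D(1)=\pm1$ is the Alexander polynomial of a fibred knot. By Ferguson \cite{Fe}, an irreducible integer polynomial with exactly $k$ roots on a circle centred at $0$, one of them real, is a polynomial in $t^k$. We take all factors monic, and write $f^*$ for the factor whose roots are the inverses of those of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Suppose that (A) or (B) fails. It suffices to find a symmetric divisor $D$ of $\Delta$ which is the polynomial of a fibred knot $J$ with non-bi-orderable group. The connected sum of $J$ with a fibred knot of polynomial $\Delta/D$ is then fibred with polynomial $\Delta$, and its group contains that of $J$.

If an irreducible factor $f$ has no positive root, take $D=\operatorname{lcm}(f,f^*)$. By \cite{CR}, any fibred knot with polynomial $D$ will do.

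Suppose that (A) holds and (B) fails. We claim that $\Delta$ has a non-constant symmetric divisor $D(t)=D_0(t^k)$ with $k\geq2$. Assume first that two distinct roots of one irreducible factor $f$ differ by a root of unity. After a Galois conjugation one of them is positive. By Ferguson's theorem $D=\operatorname{lcm}(f,f^*)$ is as claimed.

Otherwise, after a Galois conjugation, there are distinct factors $f$ and $f_1$ with roots $\alpha>0$ and $\zeta\alpha$, where $\zeta\neq1$ is a root of unity. Since $\bar\zeta\alpha$ is also a root of $f_1$, we must have $\zeta=-1$. So $f_1(t)=\pm f(-t)$, and $D=\operatorname{lcm}(f,f_1,f^*,f_1^*)$ is a polynomial in $t^2$. This proves the claim.

Let $J$ be the $(k,1)$-cable of a fibred knot with polynomial $D_0$. It is fibred, with polynomial $D$. Its group contains the group of the cable space. There the singular fibre is not central, but its $k$th power is. This cannot happen in a bi-orderable group, where roots are unique.

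Conversely, assume (A) and (B). By Theorem~\ref{thm:main} it is enough to check (C). It is vacuous if each irreducible factor is symmetric or has only positive roots. So let $\deg\Delta\leq6$ and let $f$ be a non-symmetric irreducible factor. Both $f(0)$ and $f(1)$ are $\pm1$, so $f$ is not linear. If it were quadratic, it would be $t^2\pm t-1$, and $f^*(t)=f(-t)$ would contradict (B).

Thus $f$ is cubic and $\Delta=ff^*$. Take $P=\langle\alpha\rangle$, where $\alpha$ is a positive root of $f$. The images under $\Log$ of the three roots of $f$ have equal nonzero length and sum zero. So the roots of $\Delta$ map to the vertices of a regular hexagon. The four vertices other than $\pm\Log\alpha$ are at the same distance $h>0$ from the line $\RR\Log\alpha$. For a non-positive root $\mu$, the set $\Log(\mu^kP)$ is at distance $kh$ from that line. It therefore contains no vertex when $k\geq2$.
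\end{proof}

\begin{example}
The fibred knot $8_9$ has determinant $25$ and
\[
\Delta=(t^3-2t^2+t-1)(t^3-t^2+2t-1).
\]
Each factor has one real root, which is positive, and the only distinct roots of equal modulus are complex conjugates. If some $\mu/\bar\mu\neq1$ were a root of unity, a power of the cubic unit $\mu$ would be rational, hence $\pm1$. This is impossible, as $|\mu|\neq1$. So (A) and (B) hold, and the group of $8_9$ is bi-orderable.
\end{example}

\end{document}
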